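\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{On relations among generators of the tautological rings}
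\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Faber--Zagier relations are the only relations among
monomials of $\kappa$-classes and $\psi$-classes in
$R^k(\Mbar_{g,n})/R^k(\partial\Mbar_{g,n})$, for all $k\le[g/2]$ and all $n$.
We also prove that, for fixed $n$, almost all of these monomials are independent
up to degree $(2/3-\epsilon)g$, and that the constant $2/3$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tautological rings}
Let $2g-2+n>0$. The tautological ring $R^*(\Mbar_{g,n})$ is the subring of the
rational Chow ring spanned by \emph{decorated graphs}, that is, by pushforwards
of monomials in $\kappa$- and $\psi$-classes along the gluing morphisms of
stable graphs. The graphs with at least one edge span an ideal
$R^*(\partial\Mbar_{g,n})$. Put
\[
 S^*_n=\QQ[\kappa_1,\kappa_2,\ldots,\psi_1,\ldots,\psi_n],\qquad
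 Q^k_{g,n}=R^k(\Mbar_{g,n})/R^k(\partial\Mbar_{g,n}).
\]
There are surjections
\begin{equation}\label{e:surj}
 S^k_n\longrightarrow Q^k_{g,n}\longrightarrow R^k(\cM_{g,n}).
\end{equation}
This paper is about the kernel of the first one.

For power series $T(z)=T(0)\exp(-\sum_{j\ge1}p_jz^j)$ and
$\phi_1(z),\ldots,\phi_n(z)$, let
\[
 \omega_{g,n}(T;\phi_1,\ldots,\phi_n)
 =T(0)^{2-2g-n}\exp\Big(\sum_{j\geq 1} p_j\kappa_j\Big)\prod_{a=1}^n\phi_a(\psi_a).
\]
If $T(0)=1$ and $\pi_l$ forgets $l$ points, one has the standard identity
\begin{equation}\label{e:push}
 \exp\Big(\sum_j p_j\kappa_j\Big)
 =\sum_{l\ge0}\frac1{l!}\,\pi_{l*}\prod_{i=n+1}^{n+l}\psi_i\big(1-T(\psi_i)\big).
\end{equation}
Define series $H_m$, for $m\geq 0$ and $m\not\equiv2\pmod3$, by
\[
 H_0=\sum_{i\ge0}\frac{(6i)!}{(2i)!(3i)!}z^i,\qquad
 H_1=\sum_{i\ge0}\frac{1+6i}{1-6i}\frac{(6i)!}{(2i)!(3i)!}z^i,\qquad
 H_{m+3}=zH_m.
\]

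\begin{definition}\label{d:FZ}
The coefficient of $r_{m_{n+1}}\cdots r_{m_{n+l}}$ in the degree $k$ part of
\[
 \omega_{g,n}\Big(H_0+\sum_{m>0}r_mH_m;\ H_{m_1},\ldots,H_{m_n}\Big)
\]
is called a \emph{Faber--Zagier relation} if $3k-g-1-\sum_{i=1}^{n+l}m_i$ is a
non-negative even integer.
\end{definition}

Up to scalars, these are the terms without edges in Pixton's relations
\cite{Pi1}, which were proved in cohomology in \cite{PPZ} and in Chow in
\cite{Ja}. Hence they vanish in $Q^k_{g,n}$. For $n=0$ they are the original
relations of Faber and Zagier \cite{PP}.

\subsection{Main results}
D.~Arcara and Y.-P.~Lee \cite{AL} proved that $S^k_n\to Q^k_{g,n}$ is injective
for $k\le[g/3]$. There are no Faber--Zagier relations in those degrees, so
their theorem is contained in the following one.

\begin{theorem}\label{t:1}
For $k\le[g/2]$ and all $n$, the kernel of $S^k_n\to Q^k_{g,n}$ is spanned by
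the Faber--Zagier relations.
\end{theorem}

The second result finds the degree at which most monomials cease to be
independent.

\begin{theorem}\label{t:2}
Fix $n\geq 0$ and $\epsilon>0$. There is $c>0$ such that, for all large $k$,
\begin{enumerate}
\item[(a)] $\dim Q^k_{g,n}\ge(1-e^{-c\sqrt k})\dim S^k_n$ whenever
$k\le(2/3-\epsilon)g$;
\item[(b)] $\dim Q^k_{g,n}\le e^{-c\sqrt k}\dim S^k_n$ whenever
$k\ge(2/3+\epsilon)g$.
\end{enumerate}
\end{theorem}

The proofs apply equally to the tautological rings in cohomology.

\subsection{Motivation: the Faber--Zagier conjecture}
R.~Pandharipande and A.~Pixton \cite{PP} conjectured that the Faber--Zagier
relations give a presentation of $R^*(\cM_g)$. The counterpart for the quotient
studied in \cite{AL} is as follows.

\begin{conjecture}\label{c:1}
The conclusion of Theorem~\ref{t:1} holds for every $k$.
\end{conjecture}

This would follow from the completeness of Pixton's relations on $\Mbar_{g,n}$.
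That completeness is now known to fail in cohomology \cite{CKPPPS}, and a
counterexample in Chow has been proposed in \cite{OAI}. By Theorem~\ref{t:1},
any new relation of degree at most $g/2$ is, modulo Pixton's relations, a
relation among boundary classes.

For $R^k(\cM_{g,n})$, independence in degrees $k\le[g/3]$ comes from Harer
stability; see \cite{BF}. The presentation of $R^*(\cM_g)$ was verified by
computer for $g\le23$ by C.~Faber, and for $g=25$ by Pixton; see \cite{Fa,Pi2}.
B.~Kong \cite[\S4.2]{Ko} reports machine-generated proofs, not yet
independently checked, for $n=0$ when $g\le40$ or $5k\le2g-1$.

The classical lower bounds come from the pairing with
$\lambda_g\lambda_{g-1}$. That pairing cannot prove Theorem~\ref{t:1}: for
$(g,n,k)=(24,0,12)$ it has rank $36$, while the Faber--Zagier relations leave
dimension $37$ \cite{Pi2}. Its rank for $n=0$ is at most $\dim S_0^{g-2-k}$, so
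it cannot prove Theorem~\ref{t:2}(a) either.

Two questions are not settled here. First, Conjecture~\ref{c:1} is not proved
for $k>g/2$. Second, our lower bounds concern $Q^k_{g,n}$, as in \cite{AL}.
They pass to $R^k(\cM_{g,n})$ whenever the second map in \eqref{e:surj} is
injective, as conjectured in \cite{FP}, but we do not prove this injectivity.

\subsection{Double ramification cycles}\label{s:DR}
The main tool is a commuting family of operators attached to a cohomological
field theory.

Let $V$ be a complex vector space with a symmetric form $\langle\,,\rangle$ and
an orthonormal basis $\be_i$. The indices $i$ are called \emph{colors}. Choose
$\one=\sum\nu_i\be_i$ with all $\nu_i\ne0$, and a matrix series $R(z)=1+O(z)$
with $R(z)R(-z)^{\mathsf T}=1$. Put $T_i=(R\one)_i$. Define
$\Omega_{g,n}(v_1,\ldots,v_n)$ as the sum over stable graphs $\Gamma$ with
colored vertices, weighted by $1/|\operatorname{Aut}\Gamma|$, in which
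\begin{itemize}
\item a vertex of color $i$, genus $h$ and valence $m$ carries
$\omega_{h,m}(T_i;1,\ldots,1)$;
\item the leg $a$, at a vertex of color $i$, carries $(R(\psi_a)v_a)_i$;
\item an edge joining colors $i,j$ carries
$\big(1-R(\psi)R(\psi')^{\mathsf T}\big)_{ij}/(\psi+\psi')$.
\end{itemize}
This is Givental's construction, and $\Omega$ is a cohomological field theory
with unit $\one$ \cite[\S2]{PPZ}. That is, its pullback by a gluing morphism is
the corresponding contraction, and inserting $\one$ is pullback by a forgetful
morphism.

For $v\in V[z]$, define $M(v)\in\operatorname{End}(V)[[t]]$ by
\[
 \langle M(v)v',v''\rangle=\sum_{h\ge0}(4t)^h\int_{\Mbar_{h,3}}
 \lambda_h\DR_h(0,1,-1)\,\Omega_{h,3}(v(\psi_1),v',v''),
\]
where $\DR_h$ is the double ramification cycle. Three known results will be
used.

\begin{theorem}[Buryak \cite{Bu}]\label{t:Bu}
The operators $M(v)$ commute with one another.
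\end{theorem}

Indeed, the $M(v)$ are the coefficients of $p_1^\alpha p_{-1}^\beta$ in the
Hamiltonians of the double ramification hierarchy. These Hamiltonians have no
linear terms and Poisson commute. The coefficient of $p_1^\alpha p_{-1}^\beta$
in their bracket is the commutator.

\begin{theorem}[Blot--Shadrin--Singh {\cite[\S2]{BSS}}, after
Oberdieck--Pixton \cite{OP}]\label{t:neck}
Let $h,m\ge1$. Glue the classes $\lambda_{h_i}\DR_{h_i}(0,1,-1)$,
$1\le i\le m$, into a cycle along the points of weight $\pm1$. Sum over
$h_1+\cdots+h_m=h-1$ and average over the cyclic orders. In
$H^*(\Mbar_{h,m})$ the result equals
\[
 \frac{2\,(2h)!}{|B_{2h}|\,(2h-2+m)!}\;\lambda_h\lambda_{h-1}
 \sum_{i=1}^m\prod_{j\ne i}\psi_j .
\]
\end{theorem}

\begin{theorem}[Faber's formula \cite{GP,Gi}; see also \cite{BSS}]\label{t:Fa}
If $h,m\geq 1$, $\sum d_i=h-2+m$, and at most one $d_i$ is zero, then
\[
 \int_{\Mbar_{h,m}}\lambda_h\lambda_{h-1}\prod_i\psi_i^{d_i}
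 =\frac{|B_{2h}|\,(2h-3+m)!}{2^{2h-1}(2h)!\,\prod_i(2d_i-1)!!}.
\]
\end{theorem}

\section{The Proof}

We construct linear forms on $Q^k_{g,n}$. Proposition~\ref{p:1} below reduces
this to a problem about residues of formal series, and the rest of the proof
uses no geometry of curves.

For $\phi=\sum\phi_jz^j$ put
\[
 \widehat\phi=\sum_j\phi_j\frac{\zeta^{2j+1}}{(2j+1)!!},\qquad x=\zeta^2/2.
\]
Then $\widehat{z\phi}=\partial_x^{-1}\widehat\phi$, the primitive vanishing at
$0$. Given $T$ with $T(0)$ invertible, put
\[
 w=\widehat T,\qquad t=w^2,\qquad q(\phi)=\widehat\phi/w,\qquad q_j=q(z^jT).
\]
We regard $q(\phi)$ as a power series in $t$. The universal case is given by the
ring
\[
 \cL=\QQ[\sigma^{\pm1},\ p_j,c_j\ (j\ge1),\ \phi_{a,j}\ (1\le a\le n,\ j\ge0)]
\]
and the series
\[
 T=\sigma^{-1/2}\exp\Big(-\sum p_jz^j\Big),\qquad
 \phi_a=\sigma^{-1/2}\sum\phi_{a,j}z^j .
\]
Both $q_j$ and $q(z^j\phi_a)$ lie in $\cL[[t]]$. The variables $c_j$ are
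auxiliary, and define a vector field
\[
 D=\sigma\Big(1+\sum_{j\geq 1} c_j\sigma^jt^j\Big)\partial_t .
\]
The constant terms of $Dt$ and $D^2t$ are $\sigma$ and $P:=\sigma^3c_1$.

Introduce a bidegree $(N,k)$ by giving $\sigma$ the bidegree $(1,0)$, the
variables $p_j,c_j,\phi_{a,j}$ the bidegree $(-j,j)$, and $t$ the bidegree
$(0,-1)$. Then $P$ has bidegree $(2,1)$, $D$ has bidegree $(1,1)$, and
$q_j$ and $q(z^j\phi_a)$ have bidegree $(j,-j)$. We call $N$ the \emph{weight},
$k$ the \emph{degree}, and $N-k$ the \emph{excess}. \emph{Homogeneous} will mean
homogeneous for the bidegree and also in the coefficients of each $\phi_a$.

\begin{definition}
Let $\cB$ be the smallest $D$-stable $\QQ$-subalgebra of $\cL((t))$ containing
$t^{\pm1}$ and all $q_j$ and $q(z^j\phi_a)$. For $b\in\cB$, put
$\res b=[t^{-1}]\,(b/Dt)\in\cL$.
\end{definition}

A linear form $F$ on $S^k_n$ is encoded by
\[
 f_F=F\big(\omega_{g,n}(T;\phi_1,\ldots,\phi_n)\big)\in\cL,
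\]
where $F$ is applied to the degree $k$ part. This is $\sigma^{g-1}$ times a
polynomial in the $p_j$ and $\phi_{a,j}$. It has bidegree $(g-1-k,k)$.

\begin{proposition}\label{p:1}
If $f_F=\res b$ for some $b\in\cB$, then $F$ factors through $Q^k_{g,n}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the eigenvalues of $M(v)$.}
Take $\Omega$ as in \S\ref{s:DR}. The coefficient of $t^{h-1}$ in
$\tr M(v)^m$ is $4^{h-1}$ times the integral of
$\Omega_{h,m}(v(\psi_1),\ldots,v(\psi_m))$ against the class of
Theorem~\ref{t:neck}. This class vanishes on every boundary divisor: on rational
tails for dimension reasons, and elsewhere because of
$\lambda_h\lambda_{h-1}$. So only graphs without edges contribute.

Consider the color $i$, and write $T=T_i$ and $\phi=(Rv)_i$. If $T(0)=1$, then
by \eqref{e:push} and Theorem~\ref{t:Fa} its contribution is
\begin{multline*}
 \frac{m}{(2h-2+m)!}\sum_{l\ge0}\frac{(2h-3+m+l)!}{l!}\,[\zeta^{2h-2}]\,
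 \frac{d\widehat\phi}{d\zeta}\Big(\frac{\widehat\phi}{\zeta}\Big)^{m-1}
 \Big(1-\frac w\zeta\Big)^l\\
 =\frac1{2h-2+m}\operatorname*{Res}_{\zeta=0}
 \frac{d(\widehat\phi^{\,m})}{w^{2h-2+m}}=[t^{h-1}]\,q(\phi)^m .
\end{multline*}
Rescaling $T$ and $\phi$ together gives the same answer for any $T(0)$. The
eigenvalues of $M(v)$ are therefore the series $q((Rv)_i)$, each formed with its
own $T_i$.

At $t=0$ the operator $M(v)$ is diagonal, with distinct entries for general $v$.
By Theorem~\ref{t:Bu}, all $M(v)$ thus lie in one algebra
$\bigoplus_i\CC[[t]]\,\Pi_i$, where $\Pi_i(t)$ is a projector of rank one and
$\Pi_i(0)$ projects onto $\be_i$. The $M(\be_i)$ form another basis of this
algebra. Comparing constant terms, the eigenvalue of $M(v)$ on $\Pi_i$ is
$q((Rv)_i)$ for general $v$, and hence for all $v$ by linearity.

\emph{Step 2: a class representing $\res b$.}
The matrix $G_{\alpha\beta}=\langle M(\be_\alpha)M(\be_\beta)\one,\one\rangle$
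is $1+O(t)$. Let $G^{\alpha\beta}$ be its inverse. For $X=\sum\chi_i\Pi_i$ put
\[
 \mathbf DX=\sum_{\alpha,\beta}G^{\alpha\beta}
 \tr\big(M(\be_\alpha)\,\partial_tX\big)\,M(\be_\beta).
\]
This expression does not depend on the basis of the algebra. Since
$\tr(\Pi_i\partial_tX)=\partial_t\chi_i$, it equals $\sum(D_i\chi_i)\Pi_i$,
where
\[
 D_i=\langle\Pi_i\one,\one\rangle^{-1}\partial_t=(\nu_i^{-2}+O(t))\,\partial_t .
\]

Fix $v_1,\ldots,v_n\in V$. For each color, the data $T_i$, $(Rv_a)_i$ and $D_i$
define a specialization of $\cL$. We may take $b$ homogeneous, so that it is
linear in each $\phi_a$. In an expression for $b$, replace $q_j$, $q(z^j\phi_a)$
and $D$ by $M(z^j\one)$, $M(z^jv_a)$ and $\mathbf D$; here $1=q_0$ becomes
$M(\one)$. The resulting operator $X$ satisfies
\begin{equation}\label{e:X}
 [t^{-1}]\langle X\one,\one\rangle
 =\sum_iF\big(\omega_{g,n}(T_i;(Rv_1)_i,\ldots,(Rv_n)_i)\big).
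\end{equation}

Expand $G^{\alpha\beta}$ as a geometric series. The left side of \eqref{e:X}
becomes a finite combination, independent of $\Omega$, of contractions along
connected graphs of the integrals defining $M$. By the gluing axiom it has the
form
\[
 \sum_{h,l}\int_{\Mbar_{h,n+l}}\Xi_{h,l}\,
 \Omega_{h,n+l}(v_1,\ldots,v_n,\one,\ldots,\one)
\]
with fixed classes $\Xi_{h,l}$. Multiplying all $\nu_i$ by $\gamma$ multiplies
the genus $h$ terms by $\gamma^{2-2h-n}$ and the right side of \eqref{e:X} by
$\gamma^{2-2g-n}$. So we may keep only $h=g$. Replacing $R(z)$ by $R(\gamma z)$,
we may likewise keep only the degree $k$ part of $\Omega$. After forgetting the
extra points, we obtain a class $\Xi$ of dimension $k$ on $\Mbar_{g,n}$ such
that $\int\Xi\,\Omega_{g,n}(v_1,\ldots,v_n)$ always equals the right side of
\eqref{e:X}.

\emph{Step 3: separating the graphs.}
For a decorated graph $\Gamma$ of degree $k$, put
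$F'(\Gamma)=\int\Xi\cdot\Gamma$ if $\Gamma$ has an edge, and
$F'(\Gamma)=\int\Xi\cdot\Gamma-F(\Gamma)$ otherwise. By Step 2, $F'$ kills all
the graph sums of \S\ref{s:DR}. It suffices to show that $F'=0$.

We claim that $F'$ also kills the graph sums built from \emph{arbitrary}
polynomial data: vertex terms $T_i$ with $T_i(0)\ne0$, vectors $\phi_a(z)$ on
the legs, and an edge matrix $K(z,z')=K(z',z)^{\mathsf T}$. Put
$R_0(z)=1-zK(z,0)$. The matrix
\[
 1-(z+z')K(z,z')-R_0(z)R_0(z')^{\mathsf T}
\]
has the same symmetry as $K$ and is divisible by $zz'$. Factoring its symmetric
array of coefficients over $\CC$, write it as $C(z)C(z')^{\mathsf T}$ with
$C(0)=0$. This product is unchanged if we append to $C$ the columns $C_a$ and
$\sqrt{-1}\,C_a$, $0\le a\le n$, for any polynomial vectors with $C_a(0)=0$.

The rows of $(R_0\ C)$ are orthonormal for the form $u(z)v(-z)^{\mathsf T}$. The
Gram--Schmidt process completes them to a matrix $R$ as in \S\ref{s:DR}, with
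one new color for each column of $C$. Between old colors, its edge matrix is
$K$. For $a\ge1$ take $C_a=\phi_a-R_0\phi_a(0)$, and let $v_a$ be $\phi_a(0)$
plus the basis vector of the column $C_a$. Then $Rv_a$ agrees with $\phi_a$ on
the old colors.

Take $\nu_i=T_i(0)$ for the old colors and $\nu_i=\nu$ for the new ones. Choose
$C_0$ so that $(R\one)_i=T_i$ for the old colors. As $\nu\to\infty$, the column
$C_0$ converges, and so does $R$, coefficient by coefficient. A vertex of a new
color, of genus $h$ and valence $m$, has the factor $\nu^{2-2h-m}$, which tends
to $0$. This proves the claim.

Finally, fix $\Gamma$ and use its vertices as colors. Replace the color $i$ by
$m_i$ identical copies and take the coefficient of $\prod m_i$. This leaves the
graphs with exactly one vertex of each color. Their sum is a Laurent polynomial
in the $T_i(0)$, and a polynomial in the coefficients of $\log (T_i/T_i(0))$,
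$\phi_a$ and $K$. A monomial determines the edges, legs, decorations and genera
of the graph. Hence one coefficient is a non-zero multiple of $\Gamma$, and
$F'(\Gamma)=0$.
\end{proof}

\begin{remark}
The class $\Xi$ plays the role of the detector class that Pixton \cite{Pi2}
found by computer in genus $25$. We show only that $\Xi$ kills the
\emph{tautological} boundary classes. This is why the results concern
$Q^k_{g,n}$.
\end{remark}

\subsection{The cubic family}
As in \cite{PPZ}, the Faber--Zagier relations express the absence of poles when
the two critical points of a cubic collide. Let
\[
 x=y^3/3-s^2y+2s^3/3 .
\]
Let $y_\pm=s\pm\zeta/\sqrt{2s}+\cdots$ be the two solutions of $x=\zeta^2/2$
near $y=s$, and write $y_\pm=\eta\pm w_0$. Then
\[
 t_0:=w_0^2=3(s^2-\eta^2),
\]
and each of $x$, $t_0$ and $\eta-s$ is a coordinate on the same formal disc.
Put $D_0=-\frac13\partial_\eta$. For a polynomial $\Phi(y)$, define
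\[
 [\Phi]=\frac{\Phi(y_+)-\Phi(y_-)}{y_+-y_-},
\]
and define a series $I(\Phi)$ in $z$ by $\widehat{I(\Phi)}=w_0[\Phi]$. Note
that $[y^m]\in\QQ[\eta,s^2]$ and
\begin{equation}\label{e:z}
 zI(\Phi)=I\Big(\int\Phi\,dx\Big).
\end{equation}

Take formal variables $\tau_{a,m}$ ($0\le a\le n$, $m\ge1$) and $u_m$
($m\ge0$). Put $\Phi_a=\sum\tau_{a,m}y^m$, $h_a=[\Phi_a]$ and
$u=\sum u_m\eta^m$. Consider the data
\begin{equation}\label{e:model}
 T=I(y+\Phi_0),\qquad\phi_a=I(\Phi_a),\qquad D=(1+h_0)^{-4}(1+t_0u)D_0 .
\end{equation}
Here $t=t_0(1+h_0)^2$, and the value of $Dt$ at $\eta=s$ is
$2s(1+\Phi_0'(s))^{-2}=T(0)^{-2}$. So \eqref{e:model} defines a homomorphism
\[
 \rho:\cL\to\QQ[s^{\pm1}][[\tau,u]].
\]
We extend it to $\cL((t))$ by expanding at $\eta=s$.

\begin{definition}
An element $f\in\cL$ is \emph{regular} if $\rho(f)$ contains no negative power
of $s$. It is \emph{admissible} if $\rho(f)$ contains no negative even power
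of $s$.
\end{definition}

\begin{lemma}\label{l:1}
\begin{enumerate}
\item[(i)] If $f$ has bidegree $(N,k)$, then $\sigma^{2k-N}f$ is regular.
\item[(ii)] The leading coefficient in $t$ of any non-zero $b\in\cB$ is regular.
\item[(iii)] For any $b\in\cB$, the element $\res b$ is admissible.
\item[(iv)] If $F$ kills the Faber--Zagier relations, then $f_F$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Grade the target of $\rho$ by giving $s$, $\tau_{a,m}$, $u_m$ the degrees $1$,
$1-m$, $-2-m$. Then $\rho(f)$ has degree $N-2k$. Only $s$ has positive degree,
and (i) follows.

By \eqref{e:z}, each coefficient of $\rho(b)$ in $\tau,u$ lies in
$\QQ[\eta,s^2,t_0^{-1}]$. If such a function has no pole at $\eta=s$, then by
the symmetry $s\mapsto-s$ it has none at $\eta=-s$, and so it is a polynomial.
Applying this to $b$ times a suitable power of $t$ gives (ii).

Next, $\rho(\res b)$ is the residue of $\rho(b)\,d\eta/D\eta$ at $\eta=s$, and
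$D\eta$ is a unit of $\QQ[\eta,s^2][[\tau,u]]$. Changing $s$ to $-s$ gives the
residue at $\eta=-s$. The sum of the two is minus the residue at infinity, which
has no pole at $s=0$. This proves (iii).

For (iv), note that $I(\Phi)$ is the formal Gaussian integral
$(2\pi z)^{-1/2}\int e^{-x/z}d\Phi$ at $y=s$. Expanding with
$x=s(y-s)^2+(y-s)^3/3$ gives
\[
 I(y)=(2s)^{-1/2}H_0(\bar z),\qquad I(y^2/2)=(2s)^{-1/2}sH_1(\bar z),\qquad
 \bar z=\frac{z}{576s^3}.
\]
By \eqref{e:z}, every $I(y^i)$ is then a $\QQ[s^2]$-combination of the series
$(2s)^{-1/2}s^mH_m(\bar z)$. Thus $\rho(f_F)$ is a sum of the values of $F$ on
the coefficients in Definition~\ref{d:FZ}, each multiplied by
$s^{g-1-3k+\sum m_i}$ and by an element of $\QQ[s^2][[\tau]]$. The exponent is
negative and even exactly when the coefficient is a Faber--Zagier relation.
\end{proof}

\subsection{First order deformations}
The aim is a converse to Lemma~\ref{l:1}(ii) in non-negative excess. We first
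prove it to first order in $\tau,u$.

Let $\rho_0$ be $\rho$ at $\tau=u=0$. Then $\rho_0(\sigma)=2s$ and
$\rho_0(P)=-2/3$. Let $J$ be the ideal generated by the homogeneous elements
killed by $\rho_0$. The ring $\cL$ is a polynomial ring over
$\cL_0=\QQ[\sigma^{\pm1},P]$ in variables which generate $J$, namely
\begin{equation}\label{e:J}
 p_j-\alpha_jc_1^j\ \ (j\ge1),\qquad c_j-\beta_jc_1^j\ \ (j\ge2),\qquad
 \phi_{a,j},
\end{equation}
for certain rational numbers $\alpha_j,\beta_j$. Since
$\rho_0(p_1)=-5/(48s^3)$ and $\rho_0(c_1)=-1/(12s^3)$, we have $\alpha_1=5/4$.

Write $E=J/J^2=E_0\oplus\cdots\oplus E_n$, where $E_a$ is spanned by the
$\phi_{a,j}$ for $a\ge1$, and $E_0$ by the other variables. Let $\rho_1$ be the
map on $E$ given by the part of $\rho$ linear in $\tau,u$. It evaluates a
differential on the variation
\[
 \delta w=w_0h_0,\qquad\delta\widehat\phi_a=w_0h_a,\qquad
 \delta D=(t_0u-4h_0)D_0,
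\]
taken at fixed $x$. Let $\Lambda=\bigoplus\Lambda_a\subset E$ be spanned by the
homogeneous elements on which $\rho_1$ has no pole at $s=0$. It is a
$\QQ[\sigma,P]$-module. Its elements take values in $\QQ[s]$ when
$u\in\QQ[s,\eta]$ and all $h_a$ lie in
\[
 \cP=\{[\Phi]:\Phi\in\QQ[s,y]\}.
\]
Put $h_*=x\,\partial_x\log w_0$.

\begin{lemma}\label{l:2}
For $j\ge0$, the space $\cP$ contains a function, homogeneous of degree
$[3j/2]$ in $(s,\eta)$, with a zero of order exactly $j$ at $\eta=s$. For
$j\ge1$, the space $\cP+\QQ[s]h_*$ contains such a function of degree
$[3(j-1)/2]$.
\end{lemma}

\begin{proof}
Set $s=1$ and $y_\pm=2\cos(\pi/3\mp\theta)$. Then
\[
 \eta=\cos\theta,\qquad w_0=\sqrt3\sin\theta,\qquad
 x=\tfrac23(1-\cos3\theta).
\]
Taking for $\Phi$ a Chebyshev polynomial in $y/2$ shows that $\cP$ contains
$\sin m\theta/\sin\theta$, in degree $m-1$, for every $m$ prime to $3$. The
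$(j+1)$-st such $m$ is $[3j/2]+1$. By the Vandermonde determinant in the $m^2$,
a combination of the first $j+1$ functions $\sin m\theta$ can have any
prescribed coefficients of $\theta,\theta^3,\ldots,\theta^{2j+1}$. After
restoring the powers of $s$, this gives the first assertion.

A direct computation gives $(3h_*-1)\sin\theta=G(\theta)$, where
\[
 G=\frac{r(1+r^2)}{1-3r^2},\qquad r=\tan(\theta/2).
\]
All odd Taylor coefficients of $G$ are positive. Add to $G$ a combination of the
first $j$ functions $\sin m\theta$ so that the sum is $O(\theta^{2j+1})$. Its
derivative of order $2j+1$ at $0$ is then
$\partial_\theta\prod_m(\partial_\theta^2+m^2)G\,(0)$, which is positive.
\end{proof}

\begin{lemma}\label{l:3}
At any point of $\operatorname{Spec}\cL$ with values in a field $\Bbbk$, the
differentials at fixed $t$ of
\[
 q_j\ (j\ge1),\qquad q(z^j\phi_a)\ (j\ge0),\qquad
 D^mq_1,\ D^mq(\phi_a),\ D^mt\ \ (m\ge1)
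\]
are linearly independent over $\Bbbk((t))$. In particular, these series are
algebraically independent.
\end{lemma}

\begin{proof}
We may vary $\widehat\phi_a$, $w$ and the series $Dt\in\Bbbk[[t]]$ independently
by terms of high order. A finite sum $\sum_{i\in\mathbb Z}\gamma_i\partial_x^i$
that kills all such variations is zero.

Given a linear relation, first vary $\widehat\phi_a$. The variation of
$D^mq(\phi_a)$ is a differential operator of order exactly $m$, and that of
$q(z^j\phi_a)$ is $w^{-1}\partial_x^{-j}$. So neither occurs in the relation.
Next vary $w$. We have
\[
 \delta q_j=w^{-1}\partial_x^{-j}\delta w-q_{j-1}\,\delta w/\partial_xw .
\]
The highest power of $\partial_x$ excludes the $D^mq_1$, and then the lowest
power excludes the $q_j$. Finally, $\delta(D^mt)$ has order exactly $m-1$ in
$\delta(Dt)$.
\end{proof}

\begin{proposition}\label{p:2}
\begin{enumerate}
\item[(i)] Every non-zero homogeneous element of $\Lambda$ of non-negative
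excess is the leading coefficient of the image in $E((t))$ of a homogeneous
element of $\cB\cap J((t))$.
\item[(ii)] $\Lambda$ has a homogeneous basis $Z_i$ over $\QQ[\sigma,P]$, whose
bidegrees satisfy $N\le k\le2N$. It is also a basis of $E$ over $\cL_0$, and the
linear forms $\rho_1(Z_i)|_{s=0}$ are independent.
\end{enumerate}
\end{proposition}

\begin{proof}
We compare two dimension counts. For a space graded by weight, let $\chi$ denote
its Hilbert series in $X$, multiplied by $(1-X)(1-X^2)$. Inequalities refer to
the Hilbert series themselves, coefficient by coefficient.

\emph{Upper bounds.}
Consider a homogeneous element of $\Lambda_a$, $a\ge1$, whose term with the
largest $j$ is $\sigma^\alpha P^\beta\phi_{a,j}$. Its value on the first
function of Lemma~\ref{l:2} is a non-zero multiple of $s^{\alpha-3j+[3j/2]}$.
So this term is a monomial in $\sigma,P$ times a term of bidegree
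$(\lceil j/2\rceil,j)$, and
\begin{equation}\label{e:up1}
 \chi(\Lambda_a)\le\sum_{j\ge0}X^{\lceil j/2\rceil}=\frac{1+X}{1-X}.
\end{equation}

Restricting differentials to the variations $\delta D=tuD$, with $T$ fixed,
defines a map
\[
 \var:E_0\to\bigoplus_{m\ge0}\cL_0U_m,\qquad U_m=(D^mu)|_{t=0}.
\]
It preserves bidegrees if $U_m$ is given the bidegree $(m,m+1)$. Taking
$u=(\eta-s)^m$ shows that $\var$ maps $\Lambda_0$ into
$\cU=\bigoplus\QQ[\sigma,P]U_m$.

An element of the kernel of $\var$ is a combination of the $dp_j$ alone. By
\eqref{e:J} it kills the variation $\delta p_j=jp_j$, which is the one given by
$h_0=h_*$. Since $\rho_0(p_1)\ne0$, its last term $\sigma^\alpha P^\beta dp_j$
has $j\ge2$. If the element lies in $\Lambda_0$, the second function of
Lemma~\ref{l:2} gives $\alpha\ge3j-[3(j-1)/2]$. So the last term is a monomial
in $\sigma,P$ times a term of bidegree $([j/2]+2,j)$. Put
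$\Lambda_0'=\Lambda_0\cap\var^{-1}\big((\sigma,P)\,\cU\big)$. Adding the bounds
for the kernel and the image,
\begin{equation}\label{e:up2}
 \chi(\Lambda_0')\le\frac{2X^3}{1-X}+\frac{X+X^2-X^3}{1-X}
 =\frac{X+X^2+X^3}{1-X}.
\end{equation}

\emph{Lower bounds.}
Let $\cB_0=\QQ[t^{\pm1},Dt,D^2t]$. Under $\rho_0$, the series $t,Dt,D^2t$ become
$t_0,2\eta,-2/3$, and $q_j$ becomes
\[
 \frac1{2w_0}\int_{y_-}^{y_+}\frac{(x(y_+)-x(y))^j}{j!}\,dy
 =\frac1{2w_0}\int_{-w_0}^{w_0}\frac{(t_0-v^2)^j(3\eta+v)^j}{3^j\,j!}\,dv .
\]
This is a polynomial in $t_0$ and $\eta$ involving only
$\eta^j,\eta^{j-2},\ldots$. It follows that each $b$ among $q_j$ ($j\ge1$),
$D^mq_1$ ($m\ge1$) and $D^mt$ ($m\ge3$) is congruent modulo $J$ to some
$b^0\in\cB_0$ of the same bidegree.

By Lemma~\ref{l:3}, the classes of the $b-b^0$ freely generate a
$\cB_0$-submodule of $E_0((t))$. Likewise the $q(z^j\phi_a)$ and $D^mq(\phi_a)$
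freely generate a submodule of $E_a((t))$. The weights of these generators are
counted by the right sides of \eqref{e:up2} and \eqref{e:up1}, respectively.
Apply Gaussian elimination to the elements of bidegree $(N,0)$, for each $N$.
This shows that the leading coefficients in $t$ span spaces whose $\chi$ are
exactly those right sides.

These leading coefficients lie in $\Lambda$, by the proof of
Lemma~\ref{l:1}(ii) applied to the linear part of $\rho$. For $a=0$ they even
lie in $\Lambda_0'$. Indeed, an element of weight $N$ of our submodule contains
at most $N$ factors $D$. So its variation under $\delta D=tuD$ is a differential
operator in $u$ of order less than $N$. If the element has no pole at $t=0$,
neither has this operator. The constant term then involves only the $U_m$ with
$m<N$, and their coefficients have positive weight.

Therefore \eqref{e:up1} and \eqref{e:up2} are equalities, and the leading
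coefficients fill $\Lambda_0'$ and the $\Lambda_a$, $a\geq 1$. Each $U_m$ has
excess $-1$, so every element of $\Lambda_0$ of non-negative excess lies in
$\Lambda_0'$. This proves (i).

\emph{Generators.}
By the equalities just obtained, $\Lambda$ is generated by
\begin{itemize}
\item elements of $\Lambda_a$, $a\geq 1$, of bidegree $(\lceil j/2\rceil,j)$,
$j\ge0$;
\item elements $Y_j\in\ker(\var)$ of bidegree $([j/2]+2,j)$, $j\ge2$;
\item lifts of all $\sigma U_m$ and $PU_m$, and possibly lifts of some $U_m$.
\end{itemize}
All of these satisfy $N\le k\le2N$, except for $Y_2$ and a possible lift of
$U_0$.

A lift of $U_0$ has bidegree $(0,1)$, so it is a multiple of
$\sigma(4p_1-5c_1)$. Take $h_0=\eta-s\in\cP$ and $u=0$. Then $\delta t=2t_0h_0$
and $\delta(Dt)=D_0(2t_0h_0)-4h_0D_0t_0$ are both $O(t_0^2)$, so $\delta c_1=0$.
But $\sigma\,\delta p_1$ is a non-zero multiple of $s^{-1}$. Hence $U_0$ has no
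lift to $\Lambda_0$.

Let $Z',Z''$ lift $\sigma U_0,PU_0$. Then $PZ'-\sigma Z''$ is a scalar multiple
of $Y_2$. It is not zero, for otherwise $Z'/\sigma$ would lie in $\Lambda_0$ and
lift $U_0$. So the generator $Y_2$ can be omitted.

A homogeneous element of $\Lambda$ lies in $\sigma\Lambda$ exactly when its
image under $\rho_1$ vanishes at $s=0$. As $\rho_0(P)=-2/3$, the sequence
$\sigma,P$ is regular on $\Lambda$. The weights are bounded below, so $\Lambda$
is free, and a basis $Z_i$ can be chosen among the remaining generators. It is a
basis of $E$ by Lemma~\ref{l:1}(i). A relation among the $\rho_1(Z_i)|_{s=0}$
may be assumed to involve a single $\Lambda_a$ and a single value of $N-2k$.
Multiplying its terms by powers of $-3P/2$ gives a homogeneous element of
$\sigma\Lambda$, so the relation is trivial.
\end{proof}

\subsection{Higher order deformations}

\begin{proposition}\label{p:3}
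Let $f\in\cL$ be non-zero, regular and homogeneous of bidegree $(N,k)$.
\begin{enumerate}
\item[(i)] One has $k\le2N$.
\item[(ii)] If $k\le N$ and $f\in J^r$, where $r\geq 0$, then $f$ is the
constant term of a homogeneous element of $\cB\cap J^r[[t]]$. Moreover, $f$ is a
sum of terms $\sigma^\alpha P^\beta f'$, with $\alpha,\beta\geq 0$,
$\alpha+\beta=N-k$, and $f'$ regular and homogeneous.
\end{enumerate}
\end{proposition}

\begin{proof}
For $f\in J^r$, write its class in $J^r/J^{r+1}$ as a polynomial in
$\sigma^{\pm1}$, $P$ and the $Z_i$. The part of $\rho(f)$ of order $r$ in
$\tau,u$ is obtained by substituting $2s$, $-2/3$ and $\rho_1(Z_i)$. By
homogeneity and Proposition~\ref{p:2}(ii), the coefficient of the lowest power
of $\sigma$ remains non-zero at $s=0$. As $f$ is regular, no negative power of
$\sigma$ occurs. Taking $r$ maximal proves (i).

We prove (ii) by induction on $k$. First let $Z\in\Lambda$ be homogeneous, of
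excess $0$ and degree at most $k$. By Proposition~\ref{p:2}(i), some homogeneous
$b\in\cB\cap J((t))$ has image $Z+O(t)$ in $E((t))$. Suppose that $b$ has a
pole, with leading term $f''t^{-i}$. Then $f''$ lies in $J^2$, is regular by
Lemma~\ref{l:1}(ii), has excess $i>0$, and has degree less than $k$. By
induction it is the constant term of some $b''\in\cB\cap J^2[[t]]$. Replace $b$
by $b-t^{-i}b''$ and repeat. We arrive at $b_Z\in\cB\cap J[[t]]$, whose constant
term is regular and has class $Z$.

Now $\sigma$ and $P$ have excess $1$, and the $Z_i$ have non-positive excess. So
each monomial in the class of $f$ can be regrouped as $\sigma^\alpha P^\beta$,
with $\alpha+\beta=N-k$, times $r$ elements $Z\in\Lambda$ of excess $0$. For each
monomial, subtract from $f$ the corresponding multiple of the constant term of
$(Dt)^\alpha(D^2t)^\beta\prod b_Z$. What remains is regular and lies in
$J^{r+1}$. Repeat this step. The process ends, because the degree and the degree
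in each $\phi_a$ are fixed.
\end{proof}

\subsection{Case $k\le[g/2]$}
Let $F$ be a linear form on $S^k_n$ that kills the Faber--Zagier relations. Then
$f_F$ is admissible, and its excess is $g-1-2k\ge-1$. By Proposition~\ref{p:1},
Theorem~\ref{t:1} follows once we show that \emph{every homogeneous admissible
$f$ of excess at least $-1$ lies in $\res\cB$}.

We use induction on the least $l\ge1$ such that $\sigma^lf$ is regular. If
$l=1$, then by Proposition~\ref{p:3} the element $\sigma f$ is the constant term
of some $b\in\cB\cap\cL[[t]]$. Hence $f=\res(t^{-1}b)$.

If $l>1$, then $\rho(f)$ has a pole of order exactly $l$. By admissibility,
$l=2m+1$. The excess of $\sigma^lf$ is at least $2m$, so
Proposition~\ref{p:3}(ii) gives
\[
 \sigma^{2m+1}f=P^mf'+\sigma f'',
\]
with $f',f''$ regular and homogeneous, and $f'$ of non-negative excess. Choose a
homogeneous $b\in\cB\cap\cL[[t]]$ with constant term $f'$. Since
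$\partial_t=(Dt)^{-1}D$,
\[
 \res(t^{-m-1}b)=\frac1{m!}\Big(\frac1{Dt}D\Big)^m\frac b{Dt}\bigg|_{t=0}
 =\frac{(-1)^m(2m-1)!!}{m!}\,\frac{P^mf'}{\sigma^{2m+1}}+\frac{f'''}{\sigma^{2m}}.
\]
Here $f'''$ is a polynomial in the constant terms of the $D^ib$ and $D^it$, so it
is regular. This residue has the same bidegree as $f$, and it is admissible by
Lemma~\ref{l:1}(iii). Subtracting a multiple of it from $f$ lowers $l$.
Theorem~\ref{t:1} is proved.

\begin{remark}
The bound $[g/2]$ comes from Proposition~\ref{p:2}(i). The elements $U_m$ have
excess $-1$, and the leading coefficients constructed there reach only their
multiples by $\sigma$ and $P$.
\end{remark}

\subsection{Case $k>2g/3$}
Let $n\ge1$. Suppose that $F$ kills the Faber--Zagier relations and all multiples
of $\psi_n$. Then $f_F=\phi_{n,0}f$, where $f$ does not involve $\phi_n$, and
\[
 \rho(f_F)=\Phi_n'(s)\,\frac{\rho(f)}{1+\Phi_0'(s)} .
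\]
Apply admissibility to the coefficients of $\tau_{n,1}$ and $\tau_{n,2}$. It
shows that the fraction has at most a simple pole, so $\sigma f$ is regular. Its
bidegree is $(g-k,k)$, and $k>2(g-k)$. Thus $f=0$ by Proposition~\ref{p:3}(i).
We have shown that
\[
 Q^k_{g,n}=\psi_n\,Q^{k-1}_{g,n}\qquad\text{for }k>2g/3 .
\]
In particular, $\dim Q^k_{g,n}\le\dim S_n^{[2g/3]}$. For $n=0$, pullback embeds
$Q^k_{g,0}$ in $Q^k_{g,1}$, because multiplying a pullback by $\psi_1$ and
pushing forward is multiplication by $2g-2$. For fixed $n$, the
Hardy--Ramanujan formula gives
\begin{equation}\label{e:HR}
 \log\dim S_n^k=\pi\sqrt{2k/3}+O(\log k).
\end{equation}
Theorem~\ref{t:2}(b) follows.

\subsection{Case $k\le(2/3-\epsilon)g$}
Let $\cA$ be the algebra of those constant terms of elements of
$\cB\cap\cL[[t]]$ which do not involve the $c_j$. By Lemma~\ref{l:1}(i) and
Proposition~\ref{p:3}, it contains $\sigma$, $\sigma^{3j}p_j$ and
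$\sigma^{3j}\phi_{a,j}$.

Let $W_g$ be the span of the polynomials $\sigma^{1-g}f_F$, where $F$ runs over
the linear forms on all graded pieces of $Q^*_{g,n}$. It is stable under
$\partial/\partial p_j$, which is dual to multiplication by $\kappa_j$. Let
$G(p,\phi)$ be homogeneous and linear in each $\phi_a$. If $\sigma^gG$ is the
constant term of $b\in\cB\cap\cL[[t]]$, then
$\sigma^{g-1}G=\res(t^{-1}b)$, and so $G\in W_g$ by Proposition~\ref{p:1}.

Fix a monomial order, and write $p_\mu=\prod p_{\mu_i}$ for a partition $\mu$.
Suppose that $\sigma^{g_0}G\in\cA$, where $G(p)$ is homogeneous with initial
monomial $p_\nu$. Multiply it by the elements of $\cA$ listed above, and then
differentiate away the parts of $\nu\setminus\mu$. This shows that
\begin{equation}\label{e:init}
 p_\mu\prod_a\phi_{a,j_a}\ \text{is an initial monomial of $W_g$ if}\quad
 g\ge g_0+3|\mu\setminus\nu|+3\sum_aj_a .
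\end{equation}
Here $\mu\setminus\nu$ is the difference of multisets. We shall find many such
$\nu$ with $g_0\le3k/2$, and then show that almost every $\mu$ is close to one
of them.

\medskip
\emph{Step 1: many initial monomials.}
We use reparametrization invariants in the sense of Demailly \cite{De}. Put
$\xi_i=\partial_t^iq_1/i!$ and $\xi_i'=\partial_{q_1}^it/i!$. Let $K$ be large
and $L=\lceil K^{2/3}\rceil$. For a partition $\mu$ of $K$ with at most $L$
parts, padded with zeros, Lagrange inversion gives
\[
 \prod_{i=1}^L\xi_{\mu_i+1}=\sum_{\nu\vdash K}\gamma_{\mu\nu}\,
 (\xi_1')^{-K-L-\ell(\nu)}\prod_{i=1}^{\ell(\nu)}\xi'_{\nu_i+1},
 \qquad\gamma_{\mu\nu}\in\QQ .
\]
Consider the combinations $\Theta$ of these products in which no $\nu$ with
$\ell(\nu)>L$ occurs. Write $\mathsf p$ for the partition function. At most
$K\mathsf p(K-L)=o(\mathsf p(K))$ partitions of $K$ have more than $L$ parts. So
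the $\Theta$ form a space of dimension at least $\mathsf p(K)/2$.

By Lemma~\ref{l:3}, the $D^mt$ and $D^mq_1$, $m\ge1$, generate a polynomial
ring. The element $(Dt)^{K+2L}\Theta$ lies in its localization at $Dt$. Since
$\xi_1'=Dt/Dq_1$, it also lies in the localization at $Dq_1$. Hence it lies in
the ring itself, and so in $\cB$.

Multiply these elements by the monomials of weight $K$ in the $q_j$. By
Lemma~\ref{l:3}, we obtain a homogeneous subspace of $\cB$ of weight $N=2K+3L$
and dimension at least $\mathsf p(K)^2/2$. Each of its elements is $(Dt)^{K+2L}$
times a series not involving the $c_j$. So the leading coefficients lie in
$\cA$. By Lemma~\ref{l:1}(ii) and Proposition~\ref{p:3}(i), they have the form
$\sigma^{N+k_0}G(p)$, with $G$ of degree $k_0\le2N$.

Take $K$ maximal with $2N\le k$, so that $K\sim k/4$. The initial monomials give
a set $\Sigma$ of partitions of size at most $k$, each with $g_0\le3k/2$, such
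that
\begin{equation}\label{e:Sigma}
 \log|\Sigma|\ge\pi\sqrt{2k/3}-o(\sqrt k).
\end{equation}

\medskip
\emph{Step 2: concentration.}
We apply the standard martingale method to Fristedt's model \cite{Fr} of random
partitions. Put $\beta=\pi/\sqrt{6k}$. Let the multiplicities $m_1,\ldots,m_k$
of the parts of $\mu$ be independent, with
$\Pr(m_j=i)=(1-e^{-\beta j})e^{-\beta ji}$. Since
$\prod_j(1-e^{-\beta j})\ge e^{-\pi^2/(6\beta)}$, every partition of size at
most $k$ has probability at least $e^{-\pi\sqrt{2k/3}}$.

Let $d(\mu)=\min_{\nu\in\Sigma}|\mu\setminus\nu|$. Changing $m_j$ by $1$ changes
$d$ by at most $j$. So if the $m_j$ are revealed in order, the $j$-th martingale
difference of $\beta d$ is bounded in absolute value by
$X_j=\beta j(m_j+\EE m_j)$. Summing a geometric series gives
\[
 \EE\big(X_j^2e^{X_j/2}\big)\le Ce^{-\beta j/3}
\]
with an absolute constant $C$. Using $e^y\le1+y+y^2e^{|y|}$, we obtain
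\[
 \EE\,e^{\gamma\beta(d-\EE d)}\le e^{C'\gamma^2\sqrt k}
 \qquad\text{for }|\gamma|\le1/2 .
\]
Fix $\delta>0$. Markov's inequality, with $|\gamma|$ small, gives $c'>0$ such
that
\[
 \Pr(|d-\EE d|\ge\delta k)\le2e^{-c'\sqrt k}.
\]
By \eqref{e:Sigma}, $\Pr(d=0)\ge e^{-o(\sqrt k)}$. Hence $\EE d<\delta k$ for
large $k$, and $\Pr(d\ge2\delta k)\le2e^{-c'\sqrt k}$. So at most
$2e^{\pi\sqrt{2k/3}-c'\sqrt k}$ partitions of size at most $k$ have
$d\ge2\delta k$.

Together with \eqref{e:HR}, this gives $c>0$ such that all but a fraction
$e^{-c\sqrt k}$ of the monomials $p_\mu\prod\phi_{a,j_a}$ of degree $k$ satisfy
$d(\mu)<2\delta k$ and $\sum j_a\le\delta k$. By \eqref{e:init}, these are
initial monomials of $W_g$ as soon as $g\ge(3/2+9\delta)k$. For small $\delta$,
this inequality follows from $k\le(2/3-\epsilon)g$. The number of initial
monomials of $W_g$ of degree $k$ is $\dim Q^k_{g,n}$, and Theorem~\ref{t:2}(a)
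is proved.

\begin{thebibliography}{CKPPPS}

\bibitem[AL]{AL} D.~Arcara, Y.-P.~Lee, \emph{On the independence of the
generators of tautological rings}, Compos. Math. 144 (2008), 1497--1503.

\bibitem[BF]{BF} G.~Bini, C.~Fontanari, \emph{On the tautological ring of
$M_{g,n}$}, arXiv:1307.7266.

\bibitem[BSS]{BSS} X.~Blot, S.~Shadrin, I.~J.~Singh, \emph{Faber's socle
intersection numbers via Gromov--Witten theory of elliptic curve},
arXiv:2502.02297.

\bibitem[Bu]{Bu} A.~Buryak, \emph{Double ramification cycles and integrable
hierarchies}, Comm. Math. Phys. 336 (2015), 1085--1107.

\bibitem[CKPPPS]{CKPPPS} S.~Canning, B.~Kong, R.~Pandharipande, D.~Petersen,
A.~Pixton, J.~Schmitt, \emph{A new tautological relation on $\Mbar_{2,14}$ in
cohomology}, arXiv:2611.17536.

\bibitem[De]{De} J.-P.~Demailly, \emph{Algebraic criteria for Kobayashi
hyperbolic projective varieties and jet differentials}, Proc. Sympos. Pure Math.
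62, Part 2 (1997), 285--360.

\bibitem[Fa]{Fa} C.~Faber, \emph{A conjectural description of the tautological
ring of the moduli space of curves}, in Moduli of curves and abelian varieties,
Vieweg, 1999, 109--129.

\bibitem[FP]{FP} C.~Faber, R.~Pandharipande, \emph{Relative maps and
tautological classes}, J. Eur. Math. Soc. 7 (2005), 13--49.

\bibitem[Fr]{Fr} B.~Fristedt, \emph{The structure of random partitions of large
integers}, Trans. Amer. Math. Soc. 337 (1993), 703--735.

\bibitem[GP]{GP} E.~Getzler, R.~Pandharipande, \emph{Virasoro constraints and
the Chern classes of the Hodge bundle}, Nuclear Phys. B 530 (1998), 701--714.

\bibitem[Gi]{Gi} A.~Givental, \emph{Gromov--Witten invariants and quantization
of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001), 551--568.

\bibitem[Ja]{Ja} F.~Janda, \emph{Relations on $\Mbar_{g,n}$ via equivariant
Gromov--Witten theory of $\mathbb P^1$}, Algebr. Geom. 4 (2017), 311--336.

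\bibitem[Ko]{Ko} B.~Kong, \emph{A candidate for a new tautological relation on
$\Mbar_{4,27}$ in Chow}, arXiv:2612.25496.

\bibitem[OP]{OP} G.~Oberdieck, A.~Pixton, \emph{Quantum cohomology of the
Hilbert scheme of points on an elliptic surface}, preprint, 2023.

\bibitem[OAI]{OAI} OpenAI, \emph{A high-arity counterexample to Pixton
completeness in Chow}, preprint, September 2026.

\bibitem[PP]{PP} R.~Pandharipande, A.~Pixton, \emph{Relations in the
tautological ring of the moduli space of curves}, arXiv:1301.4561.

\bibitem[PPZ]{PPZ} R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{Relations on
$\Mbar_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015), 279--309.

\bibitem[Pi1]{Pi1} A.~Pixton, \emph{Conjectural relations in the tautological
ring of $\Mbar_{g,n}$}, arXiv:1207.1918.

\bibitem[Pi2]{Pi2} A.~Pixton, \emph{The tautological ring of $\cM_{25}$ is not
Gorenstein}, arXiv:2609.15949.

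\end{thebibliography}

\end{document}
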